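\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of the uniform lower bound]{A Short Proof of the Uniform Lower Bound\\ for Intersection Numbers of $\psi$-Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17; 14H70}

\begin{abstract}
Delecroix, Goujard, Zograf and Zorich bounded the intersection numbers of $\psi$-classes on $\Mbar_{g,n}$ from below by a closed expression times an explicit factor $\lambda(g,L)$. Their proof, like a later argument of Guo, Yang and Zagier, rests on an estimate for $2$-correlators that is derived separately from an explicit formula for these numbers. We prove the bound by a short induction that uses only the Virasoro constraints and the value of the $1$-correlator. The lower bound for $2$-correlators becomes part of the conclusion, and the argument gives the best possible factor depending on $g$ alone.
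\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\psi_1,\dots,\psi_n$ be the first Chern classes of the cotangent lines at the marked points on the moduli space $\Mbar_{g,n}$ of stable curves. Write $\Pi(N,n)$ for the set of ordered partitions of $N$ into $n$ nonnegative integers. For $\bd\in\Pi(3g-3+n,n)$ we consider Witten's correlator and its rescaled version
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
\qquad
U(\bd)=\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n(2d_i+1)!!.
\]
The function $U$ is symmetric, and $\bd$ determines the genus. We put $U(\bd)=0$ if $\bd$ has a negative entry or corresponds to no integer $g\ge0$.

By the Witten--Kontsevich theorem \cite{Witten,Kontsevich}, these numbers are determined by $U(0,0,0)=1$, $U(1)=\frac18$ and the following recursion.

\smallskip
\textbf{Virasoro constraints} \cite{DVV}. Let $k\ge-1$, $\ba=(a_1,\dots,a_{n-1})$ and $(k+1,\ba)\in\Pi(3g-3+n,n)$, where $2g-2+n\ge2$. Then
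\begin{gather}
U(k+1,\ba)=\sum_{j=1}^{n-1}(2a_j+1)\,U(\ba+k\be_j)+\frac12S_k(\ba),\label{eq:virasoro}\\
S_k(\ba)=\sum_{\substack{r+s=k-1\\ r,s\ge0}}\Bigg(U(r,s,\ba)+\sum_{I\sqcup J=\{1,\dots,n-1\}}U(r,\ba_I)\,U(s,\ba_J)\Bigg).\label{eq:S}
\end{gather}
Here $\be_j$ is the $j$th unit vector, $\ba_I=(a_i)_{i\in I}$, and the pairs $(I,J)$ are ordered, with $I$ or $J$ possibly empty. The recursion shows that $U\ge0$. We note that
\begin{equation}\label{eq:weights}
\sum_{j=1}^{n-1}(2a_j+1)=6g-9+3n-2k.
\end{equation}
Since $S_{-1}=S_0=0$, the first two cases of \eqref{eq:virasoro} read as follows.

\smallskip
\textbf{String and dilaton equations:}
\begin{equation}\label{eq:string}
U(0,\ba)=\sum_{j:\,a_j>0}(2a_j+1)\,U(\ba-\be_j),
\qquad
U(1,\ba)=(6g-9+3n)\,U(\ba).
\end{equation}

The only other fact that we use is the classical value of the $1$-correlator \cite{Witten}:
\begin{equation}\label{eq:one:point}
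U(3g-2)=\frac{(6g-3)!!}{24^g\,g!},\qquad g\ge1.
\end{equation}

Delecroix, Goujard, Zograf and Zorich \cite{DGZZ:bound} define the error term $\epsilon(\bd)$ by
\begin{equation}\label{eq:epsilon}
U(\bd)=\frac{(6g-5+2n)!!}{24^g\,g!}\,\big(1+\epsilon(\bd)\big).
\end{equation}
Their main theorem, restated as Theorem~\ref{th:main} below, bounds $\epsilon(\bd)$ from below in terms of $g$ and $d_1+\dots+d_{n-2}$. The purpose of this note is to give a simpler proof of that theorem.

\smallskip
\textbf{Motivation.} The numbers $\epsilon(\bd)$ enter the large genus asymptotics of Masur--Veech volumes of moduli spaces of quadratic differentials. In this context it was conjectured in \cite{DGZZ:volume} that $\epsilon(\bd)\to0$ uniformly when $g\to\infty$ and $n=O(\log g)$. Aggarwal \cite{Aggarwal} proved this for $n=o(\sqrt g)$, and Guo and Yang \cite{Guo:Yang} gave another proof of the conjecture. The theorem of \cite{DGZZ:bound} is a statement of a different kind: it is an explicit inequality, valid in every positive genus and for every $n$.

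\subsection{State of the art}\label{ss:state}

The proof in \cite{DGZZ:bound} starts from the inequality
\begin{equation}\label{eq:two:point}
\epsilon(d_1,d_2)\ge-\frac{2}{6g-1},\qquad (d_1,d_2)\in\Pi(3g-1,2).
\end{equation}
This is imported from \cite[Proposition~4.1]{DGZZ:volume}, where it is obtained by analysing Zograf's explicit formula for $2$-correlators \cite{Zograf}. The proof then runs by induction on $d_1+\dots+d_{n-2}$, with inner inductions on the number of zero entries.

The closest work to ours is that of Guo, Yang and Zagier \cite[Lemma~2]{GYZ}. In our notation, they show that
\begin{equation}\label{eq:GYZ}
U(\bd)\ge U\big(1^{n-1},3g-2\big)\qquad\text{if all $d_i$ are positive.}
\end{equation}
Together with the string equation, this implies Theorem~\ref{th:main} and even the sharper Theorem~\ref{th:sharp}. Their induction treats $n\ge3$. It takes the case $n=2$ from \eqref{eq:two:point}, and the cases $2g-2+n\le5$ from a table. Other lower bounds derived from the Virasoro constraints appear in \cite[Proposition~4.1]{Aggarwal} and \cite[Lemma~C.1]{Wang}.

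We borrow the scheme of the induction from these papers. The idea of applying \eqref{eq:virasoro} to the smallest entry is in \cite{DGZZ:bound,Aggarwal}. The comparison with $U(1^{n-1},3g-2)$, and the use of the string equation to gain from the terms with a zero entry, are due to \cite{GYZ}.

The new point concerns the products in \eqref{eq:S}, which the lower bounds in \cite{DGZZ:bound,GYZ} discard. We keep two of them, those with the factor $U(1)=\frac18$. Combined with Lemma~\ref{lm:genus}, they let one computation cover $n=2$ and $n\ge3$ alike. The induction therefore starts at $n=1$. It needs no formula or estimate for $2$-correlators and no table, and it proves \eqref{eq:two:point} and \eqref{eq:GYZ} along the way.

\section{Uniform lower bound}\label{s:bound}

Let $\Pi_L(3g-3+n,n)$ be the set of $\bd\in\Pi(3g-3+n,n)$ with $d_1+\dots+d_{n-2}\le L$. The sum is empty for $n\le2$. For integers $g>L\ge0$ put
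\[
\lambda(g,L)=\left(1-\frac{2}{6(g-L)-1}\right)\prod_{i=0}^{L-1}\left(1-\frac1{6(g-i)+1}\right).
\]

\begin{Theorem}[{\cite[Theorem~5]{DGZZ:bound}}]\label{th:main}
If $g>L\ge0$ are integers, $n\ge1$ and $\bd\in\Pi_L(3g-3+n,n)$, then $\epsilon(\bd)\ge\lambda(g,L)-1$.
\end{Theorem}

We prove it in the following stronger form, in which $L$ does not appear.

\begin{Theorem}\label{th:sharp}
For all $g,n\ge1$ and all $\bd\in\Pi(3g-3+n,n)$,
\[
1+\epsilon(\bd)\ge\left(1-\frac2{6g-1}\right)\left(1-\frac1{6g+1}\right).
\]
If $\bd$ has at most two positive entries, then $1+\epsilon(\bd)\ge1-\frac2{6g-1}$. The two bounds are attained at $(1,1,3g-2)$ and $(1,3g-2)$ respectively.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $L=0$, then $\bd$ has at most two positive entries, and the second bound of Theorem~\ref{th:sharp} is $\lambda(g,0)$. Let $L\ge1$. All factors of $\lambda(g,L)$ lie in $(0,1)$, the first is at most $1-\frac2{6g-1}$, and the one with $i=0$ equals $1-\frac1{6g+1}$. So the first bound of Theorem~\ref{th:sharp} is at least $\lambda(g,L)$.
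\end{proof}

Theorem~\ref{th:sharp} also gives the following at once. In particular, the hypothesis $L(g)=o(g)$ in \cite[Corollary~6]{DGZZ:bound} can be dropped.

\begin{Corollary}
For every $g\ge1$,
\[
\min_{n\ge1}\ \min_{\bd\in\Pi(3g-3+n,n)}\epsilon(\bd)=-\frac{18g-1}{36g^2-1}.
\]
\end{Corollary}

We turn to the proof of Theorem~\ref{th:sharp}. For $g,n\ge1$ put $B_{g,n}=U(1^{n-1},3g-2)$. By \eqref{eq:one:point} and the dilaton equation,
\begin{equation}\label{eq:B}
B_{g,1}=\frac{(6g-3)!!}{24^g\,g!},\qquad B_{g,n}=(6g-9+3n)\,B_{g,n-1}\quad(n\ge2).
\end{equation}
The first step compares these numbers in consecutive genera.

\begin{Lemma}\label{lm:genus}
Let $g,n\ge2$ and $k\ge1$ satisfy $kn\le3g-3$. Put $m=6g-12+3n$ and $\theta=km/(3g-3)^2$. Then $\theta\le1$ and
\[
4kB_{g,n-1}\le\Big(km+\frac{17}4\,\theta\Big)B_{g-1,n}.
\]
\end{Lemma}

\begin{proof}
We have $n(3g-3)-m=3(g-2)(n-2)\ge0$. Hence $km\le kn(3g-3)\le(3g-3)^2$, that is, $\theta\le1$.

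By \eqref{eq:B}, replacing $n$ by $n+1$ multiplies both $B_{g,n-1}$ and $B_{g-1,n+1}$ by $6g-9+3n$, so their ratio can be computed at $n=2$. With $t=(6g-6)^{-2}$ we get
\[
\frac{4B_{g,n-1}}{B_{g-1,n+1}}=\frac{(6g-3)(6g-5)(6g-7)}{6g\,(6g-6)(6g-9)}
=(1-t)\left(1+\frac{18}{6g(6g-9)}\right).
\]
Since $6g(6g-9)\ge(6g-6)^2$ for $g\ge2$, this is at most $(1-t)(1+18t)\le1+17t$. Now multiply by $kB_{g-1,n+1}=kmB_{g-1,n}$ and use $kmt=\theta/4$.
\end{proof}

\begin{Proposition}\label{pr:induction}
Let $g,n\ge1$ and $\bd\in\Pi(3g-3+n,n)$.
\begin{enumerate}
\item[(a)] If $\bd$ has no zero entry, then $U(\bd)\ge B_{g,n}$.
\item[(b)] If $\bd$ has exactly one zero entry, then $U(\bd)\ge B_{g,n}+2B_{g,n-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $2g+n$. If $n=1$, then $\bd=(3g-2)$ and (a) is an equality. Let $n\ge2$ and write $\bd=(k+1,\ba)$, where $k+1$ is a smallest entry. All $a_j$ are positive, so each $\ba+k\be_j$ has at most one zero entry, and $U(\ba+k\be_j)\ge B_{g,n-1}$ by induction. Therefore \eqref{eq:virasoro}, \eqref{eq:weights} and \eqref{eq:B} give
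\[
U(\bd)\ge B_{g,n}-2kB_{g,n-1}+\tfrac12S_k(\ba).
\]
For $k=-1$ this is (b), and for $k=0$ it is (a).

Let $k\ge1$. Then $kn\le\sum_i(d_i-1)=3g-3$, so $g\ge2$ and Lemma~\ref{lm:genus} applies. With $m$ and $\theta$ as in the lemma and $b=B_{g-1,n}$, it remains to show that
\begin{equation}\label{eq:goal}
S_k(\ba)\ge\Big(km+\frac{17}4\,\theta\Big)b.
\end{equation}
We apply the induction hypothesis in genus $g-1$, where $B_{g-1,n+1}=mb$ and $B_{g-1,n-1}=b/(m-3)$.

\smallskip
\emph{Case $k\ge2$.} Each of the $k$ terms $U(r,s,\ba)$ in \eqref{eq:S} is at least $mb$. The two with $r=0$ or $s=0$ are at least $mb+2b$, by (b). The two products with $(r,I)=(1,\varnothing)$ or $(s,J)=(1,\varnothing)$ both equal $\frac18U(k-2,\ba)$, which is at least $\frac18b$. The remaining products are nonnegative, so
\[
S_k(\ba)\ge\Big(km+4+\frac14\Big)b.
\]
This implies \eqref{eq:goal}, because $\theta\le1$.

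\smallskip
\emph{Case $k=1$.} Now all $a_j\ge2$, and $\sum_j(2a_j+1)=m+1$ by \eqref{eq:weights}. The string equation and (b) give
\begin{align*}
S_1(\ba)\ge U(0,0,\ba)&=\sum_{j=1}^{n-1}(2a_j+1)\,U(0,\ba-\be_j)\\
&\ge(m+1)\Big(1+\frac2{m-3}\Big)b=\Big(m+3+\frac8{m-3}\Big)b.
\end{align*}
Since $n\le3g-3$, we have $m\le15g-21$. If $g=2$, then $m\le9$ and $3+\frac8{m-3}\ge\frac{13}3>\frac{17}4\theta$. If $g\ge3$, then $\theta\le\frac{15g-21}{(3g-3)^2}\le\frac23$, the last inequality being equivalent to $(2g-3)(g-3)\ge0$; hence $3>\frac{17}4\theta$. In both cases \eqref{eq:goal} follows.
\end{proof}

\begin{Remark}
The value $\theta=1$ occurs for $n=2$ and $d_1=d_2$. There the surplus $4$ coming from the zero entries falls short of the required $\frac{17}4$, and the two products supply exactly the missing $\frac14$. This is why no separate treatment of $2$-correlators is needed.
\end{Remark}

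\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Suppose first that $\bd=(0,\ba)$ has a zero entry, and let $p\ge1$ be the number of its positive entries. By \eqref{eq:string} and \eqref{eq:epsilon},
\[
1+\epsilon(\bd)=\sum_{j:\,a_j>0}\frac{2a_j+1}{6g-5+2n}\,\big(1+\epsilon(\ba-\be_j)\big).
\]
The numerators add up to $6g-6+2n+p\ge6g-5+2n$, and all terms are nonnegative. Hence $\epsilon(\bd)\ge\epsilon(\ba-\be_j)$ for some $j$ with $a_j>0$. The partition $\ba-\be_j$ has the same genus as $\bd$, is shorter, and has at most $p$ positive entries. Repeating this step, we reduce both inequalities to the case where $\bd$ has no zero entry.

In that case Proposition~\ref{pr:induction}(a), \eqref{eq:epsilon} and \eqref{eq:B} give
\[
1+\epsilon(\bd)\ge\prod_{i=2}^n\frac{6g-9+3i}{6g-5+2i},
\]
with equality for $\bd=(1^{n-1},3g-2)$. The factors with $i=2$ and $i=3$ are $1-\frac2{6g-1}$ and $1-\frac1{6g+1}$, and those with $i\ge4$ are at least $1$. All assertions of the theorem follow.
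\end{proof}

\end{document}
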